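\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ag}{\widehat{\mathfrak{g}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Harish-Chandra modules in characteristic $p$ and at roots of unity]{Harish-Chandra modules for affine algebras in positive characteristic and at roots of unity}
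\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple weight modules with finite weight multiplicities over twisted and untwisted affine Lie algebras and superalgebras in characteristic $p>3$, and over untwisted De Concini--Kac quantum affine algebras at roots of unity, in terms of finite-dimensional simple modules. Each of them is either a loop module, or is parabolically induced from a loop module over a Levi subalgebra of finite type. The finite-dimensional modules that occur are singled out by a convexity condition on their central characters. No assumption is made on the level, on integrability, or on the action of the center.
\end{abstract}

\subjclass[2020]{17B10, 17B37, 17B50, 17B67}
\keywords{affine Lie algebras, quantum affine algebras, positive characteristic, roots of unity, Harish-Chandra modules}

\maketitle
\tableofcontents

\section*{Introduction}

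Affine Kac--Moody algebras and their quantizations are among the best understood infinite-dimensional objects of Lie theory. Their representation theory changes considerably when the ground field has characteristic $p$, or when the quantum parameter is a root of unity. In both situations a large center appears \cite{Mat96,BK96}, and Weyl group symmetry of weights and $\mathfrak{sl}_2$-theory are no longer available in their usual form.

The Cartan subalgebra then sees weights only modulo $p$, or modulo the order of the root of unity. As is customary in modular representation theory \cite{AJS94}, a weight module is therefore taken to be a module graded by the root lattice. It is \emph{simple} if it is nonzero and has no proper nonzero graded submodule, and it is a \emph{Harish-Chandra module} if its graded components are finite-dimensional. For affine Kac--Moody algebras in characteristic zero, these definitions give the usual simple weight modules with finite multiplicities.

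In characteristic zero the classification of such modules has a long history. For reductive Lie algebras it is due to Fernando and Mathieu \cite{Fer90,Mat00}. For affine algebras, Chari and Pressley showed that the integrable ones are highest weight, lowest weight or loop modules \cite{Cha86,CP86}, and a quantum analogue at generic parameter was given in \cite{CG03}. Futorny and Tsylke settled the case of nonzero level \cite{FT01}. The general case is the subject of the preprint \cite{DG09} of Dimitrov and Grantcharov; see also \cite{Per26}.

In positive characteristic and at roots of unity, particular families have been studied. These include highest weight and baby Wakimoto modules \cite{Mat96,AW16}, and finite-dimensional modules \cite{BK96}. To our knowledge the general classification problem has remained open in both settings, even at nonzero level. We solve it for the following algebras $U$, which are defined precisely in Section~\ref{sec:prelim}:
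\begin{itemize}
\item[(M)] enveloping algebras of twisted or untwisted affine Lie algebras and superalgebras in characteristic $p>3$;
\item[(Q)] untwisted De Concini--Kac quantum affine algebras at a root of unity whose order $\ell>1$ is prime to $6$ and to the determinant of the finite Cartan matrix.
\end{itemize}

A finite-dimensional simple module $E$ will be called \emph{balanced} if the degrees of the standard central elements that do not vanish on $E$, taken modulo the null root, span a convex cone which is a linear subspace. To such an $E$ we attach a simple Harish-Chandra module $V(E)$, its \emph{loop module}. Our main result is as follows.

\begin{maintheorem}\label{thm:A}
Let $U$ be an algebra of type \textup{(M)} or \textup{(Q)}.
\begin{itemize}
\item[(i)] Up to a shift of the grading, the simple Harish-Chandra $U$-modules are exactly the loop modules of the balanced $U$-modules, and the simple modules parabolically induced from loop modules of balanced modules over Levi subalgebras of finite type.
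\item[(ii)] A simple Harish-Chandra module has bounded multiplicities if and only if it is a loop module.
\end{itemize}
\end{maintheorem}

Theorem~\ref{thm:classification} also determines the isomorphisms between these modules. The answer is expressed through finite-dimensional simple modules, which we do not classify in general. For restricted modules they are well known, and we obtain the trichotomy of Chari and Pressley with no integrability hypothesis.

\begin{maintheorem}\label{thm:B}
Let $\g$ be the Lie algebra of a simply connected simple algebraic group in characteristic $p>3$, with $p\nmid n+1$ in type $A_n$. A simple restricted Harish-Chandra module over the untwisted affine algebra $\ag$ is a highest weight module, a lowest weight module, or the loop module of a tensor product of evaluation modules of simple restricted $\g$-modules.
\end{maintheorem}

Several ingredients of the proof come from earlier work. Lemma~\ref{lem:dichotomy} adapts an argument of Mathieu for the Virasoro algebra \cite{Mat92}. The relation between graded simple modules and loop modules is developed in \cite{BL07,EK17,MZ18}. In characteristic zero, finite multiplicities were used to produce annihilators of finite codimension in \cite{BLL15}, and imaginary root vectors were used as shift operators on bounded modules in \cite[Section~5.2]{CFR21}. The main step here is to show that on a bounded module a product of two opposite imaginary root vectors satisfies one polynomial equation along each string of weights. This forces linear recurrences on a vector in the completion of the module, and the large center converts these into a finite-dimensional submodule.

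Section~\ref{sec:prelim} introduces the two families of algebras and the properties they share. Section~\ref{sec:loop} treats loop modules over an arbitrary graded algebra. The parabolic induction theorem is proved in Section~\ref{sec:parabolic}, and bounded modules are studied in Section~\ref{sec:bounded}. Section~\ref{sec:classification} contains the classification and its consequences for affine Kac--Moody algebras.

\section{Preliminaries}\label{sec:prelim}

The ground field $\kk$ is algebraically closed. Let $\Gamma$ be a finitely generated abelian group and $U$ a $\Gamma$-graded algebra. For a graded module $V=\bigoplus_\gamma V_\gamma$ we set $\Supp V=\{\gamma\mid V_\gamma\ne0\}$. A homogeneous endomorphism of a simple Harish-Chandra module is zero or bijective, and it is a scalar if its degree is $0$. The graded dual $V^\vee$ of such a module is a simple Harish-Chandra module over $U^{\mathrm{op}}$. The \emph{completion} $\widehat V=\prod_\gamma V_\gamma=(V^\vee)^*$ is an ungraded $U$-module. The letter $E$ always denotes a finite-dimensional simple \emph{ungraded} module.

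\subsection{The modular case \textup{(M)}}
Let $\operatorname{char}\kk=p>3$. We fix the following data:
\begin{itemize}
\item a finite-dimensional simple restricted Lie algebra or superalgebra $\g$, with a grading by a finitely generated abelian group $Q$ that refines the parity;
\item an automorphism $\sigma$ of $\g$ of order $r$ prime to $p$ that preserves the grading;
\item an invariant, $\sigma$-invariant, supersymmetric bilinear form of degree $0$ on $\g$, possibly zero;
\item a $\sigma$-fixed element $h\in\g$ of degree $0$ with $\ad h$ diagonalizable and nonzero.
\end{itemize}
Let $\g^{(n)}$ be the $\zeta^n$-eigenspace of $\sigma$, where $\zeta$ is a primitive $r$-th root of unity, and put
\[
\ag=\bigoplus_{n\in\Z}\g^{(n)}t^n\oplus\kk c,\qquad [xt^m,yt^n]=[x,y]t^{m+n}+m\delta_{m,-n}(x,y)c,
\]
with $c$ central. Set $U=U(\ag)$, $U^0=\kk[c]$, $\Gamma=Q\oplus\Z$ and $\delta=(0,r)$. The affine Kac--Moody algebras are obtained by taking $\g$ as in Theorem~\ref{thm:B}, $\sigma$ a diagram automorphism, and $Q$ the lattice spanned by the weights of the $\sigma$-fixed torus in $\g$. For them we choose $h$ with $(h,h)\neq0$. The basic classical Lie superalgebras give further examples.

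Choose a homogeneous basis of $\g$ consisting of eigenvectors of $\sigma$ and $\ad h$. The corresponding elements $xt^n$ of $\ag$ form the set $\cB$ of \emph{root vectors}. For an even root vector $y=xt^n$ put
\[
\xi(y)=y^p-x^{[p]}t^{np}\in U .
\]
This element is homogeneous. It is central, because $(x,[x,z])=0$ for all $z$ and $np=0$ in $\kk$. Let $\cZ$ be the set of all $\xi(y)$. On a restricted module $\cZ$ acts by zero.

\subsection{The quantum case \textup{(Q)}}
Let $\kk=\mathbb C$ and let $(a_{ij})_{i,j\in I\cup\{0\}}$ be an untwisted affine Cartan matrix, with root lattice $\Gamma$ and null root $\delta$. Let $\eps$ be a primitive $\ell$-th root of unity, with $\ell$ as in the Introduction. Let $U$ be the specialization at $\eps$, without divided powers, of the quantum affine algebra with generators $E_i,F_i,K_i^{\pm1}$, $i\in I\cup\{0\}$ \cite{DK90,BK96}. Let $U^0$ be generated by the $K_i^{\pm1}$, and put $C=K_\delta$. We use the following results of \cite{Be94a,Be94b} and \cite[Sections~1 and~2]{BK96}.

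First, the extended affine braid group acts on $U$. It contains commuting elements $T_{\omega_i}$, $i\in I$, and $T_{\omega_i}$ fixes $E_j,F_j$ for $j\in I\setminus\{i\}$. Up to signs, the Drinfeld generators are $x^+_{i,n}=T_{\omega_i}^{-n}E_i$ and $x^-_{i,n}=T_{\omega_i}^{n}F_i$. Together with the elements $h_{i,m}$, $m\ne0$, they satisfy
\begin{gather}
[h_{i,m},h_{j,n}]=\delta_{m,-n}\frac{[ma_{ij}]_i}{m}\,\frac{C^m-C^{-m}}{\eps_j-\eps_j^{-1}},\label{eq:hh}\\
[h_{i,m},x^\pm_{j,n}]=\pm\frac{[ma_{ij}]_i}{m}\,C^{\mp|m|/2}x^\pm_{j,m+n},\label{eq:hx}\\
x^\pm_{i,m+1}x^\pm_{j,n}-\eps_i^{\pm a_{ij}}x^\pm_{i,m}x^\pm_{j,n+1}
=\eps_i^{\pm a_{ij}}x^\pm_{j,n}x^\pm_{i,m+1}-x^\pm_{j,n+1}x^\pm_{i,m},\label{eq:xx}\\
[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\frac{C^{(m-n)/2}\psi^+_{i,m+n}-C^{(n-m)/2}\psi^-_{i,m+n}}{\eps_i-\eps_i^{-1}},\label{eq:xy}
\end{gather}
where $\sum_m\psi^\pm_{i,\pm m}z^m=K_i^{\pm1}\exp\bigl(\pm(\eps_i-\eps_i^{-1})\sum_{m>0}h_{i,\pm m}z^m\bigr)$. Here $\eps_i$ and $[\,\cdot\,]_i$ have their usual meaning. The element $C$ will always act by a scalar, of which we fix a square root.

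Second, $U$ has a PBW basis over $U^0$, formed by the ordered monomials in a set $\cB$ of positive and negative \emph{root vectors}. The imaginary ones are the $h_{i,m}$, up to normalization. The real ones lie in finitely many orbits of the group generated by the $T_{\omega_i}$. If monomials are ordered first by total height and then lexicographically, the root vectors commute up to nonzero scalars in the associated graded algebra.

Third, the elements $K_i^\ell$, the elements $h_{i,m\ell}$, and the elements $\xi(y)=y^\ell$ for real $y\in\cB$ are central. Let $\cZ$ consist of the $h_{i,m\ell}$ and the $\xi(y)$.

We check that the subalgebra $U'$ generated by $U^0$ and the $x^\pm_{i,n}$ is still all of $U$ after specialization. It is stable under the $T_{\omega_j}^{\pm1}$. Fix $e=\pm1$. By \eqref{eq:hx} and \eqref{eq:xy}, $U'$ is generated by $U^0$ and the elements $E_j,F_j,T_{\omega_j}^eE_j,T^e_{\omega_j}F_j$, $j\in I$. The relations $T_iT_{\omega_j}=T_{\omega_j}T_i$ for $i\neq j$ and $T_i^{-1}T_{\omega_i}T_i^{-1}=T_{s_i\omega_i}$ now show that $U'$ is stable under $T_i^{\pm1}$ for $i\in I$. So it is stable under the whole extended braid group. Since $E_0,F_0$ are conjugate under this group to some $E_i,F_i$ with $i\in I$, we get $U'=U$.

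\subsection{Common properties}
In case (Q) the \emph{currents} are the sequences $(x^\pm_{i,n})_{n\in\Z}$. In case (M) they are the sequences $x_n=xt^{j+rn}$, where $x\in\g^{(j)}$, $0\le j<r$, is a basis vector with $[h,x]\ne0$. In both cases there are finitely many currents, and $\deg x_n=\deg x_0+n\delta$.

On a simple Harish-Chandra module $V$, the element $c$, respectively $C$, acts by a scalar. The algebra $U^0$ acts by a character on each \emph{string} $\bigoplus_nV_{\gamma+n\delta}$. In case (Q) this holds because the operator equal to $\eps^{-(\alpha_i,\gamma)}K_i$ on $V_\gamma$ commutes with $U$, and $(\alpha_i,\delta)=0$. In (P2) and (P3) below, $C$ is replaced by its scalar value.

\begin{lemma}\label{lem:P}
The following hold in both cases.
\begin{enumerate}[\upshape(P1)]
\item $U$ is generated by $U^0$ and the coefficients $x_n$ of the currents. There is $d_0$ such that each root vector, other than the imaginary ones in case \textup{(Q)}, is a linear combination of elements $x^1_{n_1}\cdots x^j_{n_j}u$ with $j\le d_0$ and $u\in U^0$.
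\item For currents $x,y$ there are homogeneous $f,g\in\kk[t_1,t_2]$, with $f$ a product of factors $t_1-at_2$, $a\neq0$, such that
\[
\textstyle\sum_{m,n}(fF)_{mn}\,x_my_n=\sum_{m,n}(gF)_{mn}\,y_nx_m
\]
for every Laurent polynomial $F$. Here $F_{mn}$ is the coefficient of $t_1^mt_2^n$.
\item For $n\neq0$, with $\ell\nmid n$ in case \textup{(Q)}, there is $h_n$ of degree $n\delta$ such that $[h_n,x_m]=\kappa_{x,n}x_{m+n}$ with $\kappa_{x,n}\in\kk^\times$, for all currents $x$ and all $m$.
\item The degrees of the root vectors lie in finitely many cosets of $\Z\delta$, and each occurs finitely often. Write $[\mathbf m]\in U$ for the ordered product attached to a commutative monomial $\mathbf m$ in $\cB$. Then $U=\sum_{\mathbf m}[\mathbf m]U^0$, and there is a well-ordering of the monomials, compatible with multiplication, such that
\[
[\mathbf m][\mathbf m']\in\kk^\times[\mathbf m\mathbf m']+\sum_{\mathbf n<\mathbf m\mathbf m'}[\mathbf n]U^0 .
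\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (M), let $\g_\kappa$ be the eigenspaces of $\ad h$. The subspace $\sum_{\kappa\neq0}(\g_\kappa+[\g_\kappa,\g_{-\kappa}])$ is a nonzero ideal, so it equals $\g$. This gives (P1) with $d_0=2$. For (P2) take $f=g=(t_1-t_2)^2$. For (P3) take $h_n=ht^{rn}$, noting that $(h,\g_\kappa)=0$ for $\kappa\ne0$. For (P4), enumerate $\cB$, and compare monomials first by length and then by the exponent of the last variable in which they differ.

In case (Q), (P1) holds because $U'=U$ and the $T_{\omega_i}$ shift the indices of the currents, up to sign. For (P2) use \eqref{eq:xx} if the two currents have the same sign, and take $f=g=(t_1-Ct_2)(t_1-C^{-1}t_2)$ otherwise. For (P3) take a generic linear combination of the $h_{i,n}$; this works since $[2n]_i\ne0$. Property (P4) was recalled above. The order is a well-ordering because there are finitely many monomials of each total height.
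\end{proof}

Let $w$ be an eigenvector of $U^0$ in some $U$-module. We call $\mathbf m$ \emph{standard} for $w$ if $[\mathbf m]w$ is not in the span of the $[\mathbf n]w$ with $\mathbf n<\mathbf m$.

\begin{lemma}\label{lem:standard}
The vectors $[\mathbf m]w$ with $\mathbf m$ standard form a basis of $Uw$, and a divisor of a standard monomial is standard. The exponent of $y\in\cB$ in the standard monomials is bounded in each of the following cases: $y$ is odd; $\xi(y)w\in\kk w$; $\dim\kk[y]w<\infty$.
\end{lemma}

\begin{proof}
The first assertion follows from (P4) by induction along the well-ordering. If $[\mathbf m']w$ is a combination of smaller terms, then multiplication by $[\mathbf m]$ and (P4) show that the same is true of $[\mathbf m\mathbf m']w$. In each of the three listed cases some power of $y$ is not standard.
\end{proof}

For a simple Harish-Chandra module $V$, let $\Lambda(V)\subset\Gamma$ be the subgroup generated by the degrees of the elements of $\cZ$ that act nontrivially on $V$. These elements act bijectively. Together with their inverses they generate a commutative algebra of operators, with a one-dimensional component in each degree $\lambda\in\Lambda(V)$. As $\kk^\times$ is divisible, this algebra has a homogeneous basis $z_\lambda$ with $z_\lambda z_\mu=z_{\lambda+\mu}$.

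\section{A loop module theorem}\label{sec:loop}

In this section $U$ is any $\Gamma$-graded algebra. Write $z^\gamma$ for the basis of the group algebra $\kk[\Gamma]$. For a finite-dimensional simple module $E$, define a graded module
\[
L(E)=E\otimes\kk[\Gamma],\qquad u(e\otimes z^\gamma)=ue\otimes z^{\gamma+\deg u},
\]
and put $D(E)=\{\gamma\mid U_\gamma E\neq0\}$. The group $T=\Hom(\Gamma,\kk^\times)$ acts on $U$, and $E^\tau$ denotes the twist of $E$ by $\tau\in T$.

\begin{definition}
A simple graded module is a \emph{loop module} if it embeds in some $L(E)$.
\end{definition}

Graded maps $V\to L(E)$ correspond to ungraded maps $V\to E$. So a simple graded module is a loop module exactly when it has a nonzero finite-dimensional ungraded quotient. The next statement is close to results of \cite{BL07,EK17,MZ18}. We include a proof that is valid in every characteristic.

\begin{proposition}\label{prop:loop}
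Let $V\subset L(E)$ be a simple graded submodule, and let $P$ be the group of those $\gamma$ for which $z^\gamma V\cong V$.
\begin{enumerate}[\upshape(1)]
\item $L(E)$ is a direct sum of shifts of $V$, and $\Supp V$ is a finite union of cosets of $P$.
\item $V^\vee$ is a loop module over $U^{\mathrm{op}}$.
\item The finite-dimensional simple quotients of $V$ are the $E^\tau$, $\tau\in T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sum of the $z^\gamma V$ has the form $E'\otimes\kk[\Gamma]$ for a nonzero submodule $E'\subset E$, so it is $L(E)$. If $\gamma_1,\dots,\gamma_m\in\Supp V$ are distinct modulo $P$, then the $z^{-\gamma_i}V$ are pairwise non-isomorphic simple submodules, each nonzero in degree $0$. Hence $m\le\dim E$.

(2) By (1), $V^\vee$ is a direct summand of $L(E)^\vee\cong L(E^*)$.

(3) Each $E^\tau$ is a quotient of $V$, because $L(E^\tau)\cong L(E)$. Conversely, let $E'$ be a finite-dimensional simple quotient of $V$, and let $N$ be the $V$-isotypic component of $L(E)$. Then $N$ has finite length as a graded module, it is stable under $\kk[P]$, and $L(E)=\kk[\Gamma]\otimes_{\kk[P]}N$. The space $\Hom_U(N,E')$ is nonzero and finite-dimensional, so it contains an eigenvector of $P$. Extend its eigenvalue to some $\tau\in T$. Then $E'$ is a quotient of $\kk_\tau\otimes_{\kk[P]}N=\kk_\tau\otimes_{\kk[\Gamma]}L(E)=E^\tau$.
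\end{proof}

When it exists, the module $V$ is thus determined by $E$ up to shift, and we denote it by $V(E)$. It does not always exist.

\begin{theorem}\label{thm:loop}
The module $L(E)$ has a simple graded submodule if and only if every homomorphism $\theta:\Gamma\to\R$ that is bounded below on $D(E)$ is also bounded above on $D(E)$.
\end{theorem}

\begin{proof}
Let $V$ be a simple graded submodule and $\gamma\in\Supp V$. Then $\Supp V\subset\gamma+D(E)$, and $D(E)\subset\Supp V-\Supp V$ by Proposition~\ref{prop:loop}(1). If $\theta$ is bounded below on $D(E)$, it is bounded below on $\Supp V$, so it vanishes on $P$. It is then bounded on $\Supp V$, and hence on $D(E)$.

For the converse, let $B$ be the image of $U$ in $\End(E)\otimes\kk[\Gamma]$, and consider the monoid $\Sigma=\{\gamma\mid 1\otimes z^\gamma\in B\}\subset D(E)$. By \cite{Raz73} there is a multilinear polynomial $f$ in noncommuting variables whose values on $\End(E)$ are scalars, not all zero. The map $U\to\End(E)$ is onto. So we can choose homogeneous $a_2,\dots,a_m\in U$ such that $X\mapsto f(X,a_2,\dots,a_m)$ is nonzero on $\End(E)$. Choose also a finite set $Y\subset U$ of homogeneous elements whose images span $\End(E)$.

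If $0\ne b\in B_\gamma$, then the images of the elements $ubu'$ with $u,u'\in Y$ span $\End(E)$. Hence some $f(ubu',a_2,\dots,a_m)$ is a nonzero multiple of $1\otimes z^\lambda$ with $\lambda\in\Sigma$. We conclude that:
\begin{itemize}
\item[(a)] every nonzero graded ideal of $B$ contains some $1\otimes z^\lambda$ with $\lambda\in\Sigma$;
\item[(b)] $D(E)$ lies in finitely many translates of $\Sigma$.
\end{itemize}
By (b) and the hypothesis, any $\theta$ that is nonnegative on $\Sigma$ is bounded on $\Sigma$, hence zero on $\Sigma$. So the convex cone spanned by $\Sigma$ is a linear subspace. For $\lambda\in\Sigma$ we then have $-N\lambda\in\Sigma$ for some $N\ge1$, and therefore $-\lambda\in\Sigma$.

Thus $\Sigma$ is a group. By (b), $B$ is free of finite rank over the central subalgebra $\kk[\Sigma]$, in which all nonzero homogeneous elements are invertible. Hence $B$ has a minimal graded left ideal $J$. If $v\in L(E)$ is homogeneous and $Jv\neq0$, then $Jv$ is a simple graded submodule.
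\end{proof}

\section{Parabolic induction theorem}\label{sec:parabolic}

From now on $U$ is of type (M) or (Q). Let $\varphi:\Gamma\to\Z$ be a homomorphism with $\varphi(\delta)\neq0$. Let $U_{(d)}$ be the component of $\varphi$-degree $d$, and put
\[
U_+=\bigoplus_{d>0}U_{(d)},\qquad A_\varphi=U_{(0)}/(U_{(0)}\cap UU_+).
\]
By (P4), only finitely many root vectors have a given $\varphi$-degree.

The algebra $A_\varphi$ is a Levi subalgebra of finite type. In case (M), the PBW theorem identifies it with the enveloping algebra of the finite-dimensional subalgebra of $\ag$ of $\varphi$-degree $0$. In case (Q), the braid group and the Chevalley involution reduce us to the case where $\varphi(\alpha_i)\geq0$ for all $i$. The triangular decomposition then identifies $A_\varphi$ with the subalgebra generated by $U^0$ and the $E_j,F_j$ with $\varphi(\alpha_j)=0$.

In both cases $A_\varphi$ is a finite module over a finitely generated central subalgebra, so its simple ungraded modules are finite-dimensional. A simple graded $A_\varphi$-module is cyclic, so it has a simple ungraded quotient. It is therefore a loop module.

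For a graded $A_\varphi$-module $W$, set $M_\varphi(W)=(U/UU_+)\otimes_{U_{(0)}}W$.

\begin{proposition}\label{prop:induced}
If $W$ is a simple graded $A_\varphi$-module, then $M_\varphi(W)$ has a unique simple graded quotient $L_\varphi(W)$. The assignment $W\mapsto L_\varphi(W)$ is a bijection from the isomorphism classes of simple graded $A_\varphi$-modules to those of simple Harish-Chandra $U$-modules on whose support $\varphi$ is bounded above.
\end{proposition}

\begin{proof}
The top $\varphi$-component of $M_\varphi(W)$ is $W$, and every proper graded submodule meets it trivially. This gives $L_\varphi(W)$, and shows that it determines $W$.

By (P4), the monomials still span $U$ over $U^0$ if their factors are arranged by increasing $\varphi$-degree. So $M_\varphi(W)$ is the sum of the spaces $uW$, where $u$ runs over the monomials in the root vectors of negative $\varphi$-degree. There are finitely many such $u$ of each $\varphi$-degree, and $W$ is a loop module. Hence $M_\varphi(W)$ is a Harish-Chandra module.

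Finally, let $V$ be simple with $\varphi$ bounded above on $\Supp V$. Its top $\varphi$-component $W$ is a simple graded $A_\varphi$-module, and $V$ is a quotient of $M_\varphi(W)$.
\end{proof}

A nonzero homogeneous vector $v$ is called \emph{positive} if $x_nv=0$ for all currents $x$ and all $n\gg0$. It is called \emph{negative} if this holds for all $n\ll0$.

\begin{lemma}\label{lem:dichotomy}
If a simple Harish-Chandra module $V$ has neither positive nor negative vectors, then $\sup_n\dim V_{\gamma+n\delta}<\infty$ for every $\gamma$.
\end{lemma}

\begin{proof}
Let $n\geq1$. Choose $N\in\{n,n+1,n+2\}$ such that (P3) provides $h_N$ and $h_{N+1}$. Suppose that $v\in V_{\gamma-n\delta}$ is killed by $h_N$, by $h_{N+1}$, and by $x_N$ for every current $x$. By (P3) it is killed by $x_{N+iN+j(N+1)}$ for all $i,j\ge0$. These indices include all large integers, so $v=0$.

These operators therefore embed $V_{\gamma-n\delta}$ in a direct sum of a fixed number of components of $V$. The degrees of these components lie in a finite set that does not depend on $n$. The spaces $V_{\gamma+n\delta}$ are treated symmetrically.
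\end{proof}

\begin{lemma}\label{lem:positive}
Let $v$ be a positive vector in a simple Harish-Chandra module. For each $j$ there is $D_j$ such that $x^1_{n_1}\cdots x^j_{n_j}v=0$ for all currents $x^1,\dots,x^j$ whenever $n_1+\dots+n_j\geq D_j$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being the definition. Let $f_i$ be the polynomial $f$ of (P2) for the pair $x^1,x^i$. The product $\prod_{i\ge2}f_i(t_1,t_i)$ is homogeneous, say of degree $d$, and monic in $t_1$.

Multiply it by $t_1^{n_1-d}t_2^{n_2}\cdots t_j^{n_j}$, and use (P2) to move $x^1$ to the right end. Only coefficients $x^1_m$ with $m\ge n_1-d$ appear there, and they kill $v$ if $n_1\ge D_1+d$. In that case $x^1_{n_1}\cdots x^j_{n_j}v$ is a combination of vectors of the same form, with the same sum of indices and smaller first index.

We may therefore assume that $n_1<D_1+d$. If the sum of the indices is at least $D_{j-1}+D_1+d$, the last $j-1$ factors then kill $v$.
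\end{proof}

\begin{theorem}\label{thm:parabolic}
Let $V$ be a simple Harish-Chandra module with a positive (respectively, negative) vector. Let $\varphi:\Gamma\to\Z$ vanish on $\Lambda(V)$ and satisfy $\varphi(\delta)>0$ (respectively, $\varphi(\delta)<0$). Then $V\cong L_\varphi(W)$ for a loop module $W$ over $A_\varphi$.
\end{theorem}

\begin{proof}
The two cases are symmetric, so let $v$ be positive. By Proposition~\ref{prop:induced} and Lemma~\ref{lem:standard}, it is enough to bound $\varphi$ above on the degrees of the standard monomials for $v$. We show that all but finitely many $y\in\cB$ of positive $\varphi$-degree kill $v$, and that the exponents of the others are bounded. Note that each element of $\cZ$ of nonzero $\varphi$-degree acts by zero, since $\varphi(\Lambda(V))=0$.

Consider first the root vectors covered by (P1). Those of large $\varphi$-degree kill $v$ by Lemma~\ref{lem:positive}. Any $y$ of positive $\varphi$-degree among them is odd or satisfies $\xi(y)v=0$, so its exponent is bounded.

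There remain the $h_{i,m}$ with $m>0$ in case (Q). Fix $i$, and let $H$ be the quotient of the commutative algebra $\kk[h_{i,m}\mid m>0]$ by the annihilator of $v$. The series
\[
\Psi(z)=\exp\Bigl((\eps_i-\eps_i^{-1})\sum_{m>0}h_{i,m}z^m\Bigr)\in H[[z]]
\]
is a polynomial, by \eqref{eq:xy} and Lemma~\ref{lem:positive}. As the $h_{i,m\ell}$ act by zero, we have $\prod_{j=0}^{\ell-1}\Psi(\eps^jz)=1$. So $\Psi$ is a unit of $H[z]$, and its nonconstant coefficients are nilpotent. They generate $H$, which is therefore finite-dimensional. Since $H$ is graded, $h_{i,m}v=0$ for $m\gg0$. The remaining exponents are bounded by Lemma~\ref{lem:standard}.
\end{proof}

\section{Bounded modules}\label{sec:bounded}

\begin{lemma}\label{lem:finite}
Let $w$ be a common eigenvector of $U^0$ and $\cZ$ in a $U$-module, such that $\cB w$ spans a finite-dimensional space. In case \textup{(Q)} assume also that $\dim\kk[y]w<\infty$ for every imaginary $y\in\cB$. Then $\dim Uw<\infty$.
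\end{lemma}

\begin{proof}
The vectors $yw$, for those $y\in\cB$ that are standard, are linearly independent. So only finitely many root vectors occur in standard monomials. By Lemma~\ref{lem:standard}, each occurs with bounded exponent.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $V$ be a simple Harish-Chandra module such that $\sup_n\dim V_{\gamma+n\delta}<\infty$ for every $\gamma$. Then $V$ is a loop module.
\end{theorem}

\begin{proof}
We may assume that $\dim V>1$. Put $\Lambda=\Lambda(V)$ and consider the $U$-linear map
\[
\pi:V\to\widehat V,\qquad\pi(v)=\sum_{\lambda\in\Lambda}z_\lambda v .
\]
It is injective on each $V_\gamma$, and $\cZ$ acts by scalars on its image. The space $\pi(V_\gamma)$ depends only on $\gamma$ modulo $\Lambda$.

Suppose first that $\Lambda\cap\Z\delta\ne0$. Then $\pi$ maps each string onto a finite-dimensional space. By (P4), Lemma~\ref{lem:finite} applies to $\pi(v)$ for any homogeneous $v\ne0$. So $\pi(V)$ is a nonzero finite-dimensional quotient of $V$, as required.

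Assume from now on that $\Lambda\cap\Z\delta=0$. For a string $M$ let $\widehat M\subset\widehat V$ be its completion. The map $\pi$ extends to the sum of the completed strings, and is injective on each of them. Put $s=p$ in case (M) and $s=1$ in case (Q), and let $a=h_s$, $b=h_{-s}$.

\smallskip
\noindent\textbf{Claim 1.} \textit{The operators $a$ and $b$ commute. In case \textup{(Q)} we have $C^2=1$, so that all the $h_{i,m}$ commute.}

In case (M), $[a,b]=rp(h,h)c=0$. In case (Q) suppose that $C^2\neq1$. Choose $m>1$ with $\ell\nmid m$ and $C^{2m}\ne1$. By \eqref{eq:hh}, the elements $h_{i,\pm1}$ and $h_{i,\pm m}$ make each string a module over the second Weyl algebra. As the multiplicities in a string are bounded, a nonzero homogeneous vector generates a submodule of Gelfand--Kirillov dimension at most $1$. This contradicts Bernstein's inequality.

\smallskip
\noindent\textbf{Claim 2.} \textit{For each string $M$ there is a nonzero polynomial $P_M$ such that $P_M(ab)=0$ on $\widehat M$.}

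Let $d$ bound the multiplicities in $M$. The operator $ab$ has degree $0$, so $M$ is the direct sum of its generalized eigenspaces. These are graded and stable under $a$ and $b$. If the eigenvalue is nonzero, then $a$ is bijective on the generalized eigenspace, which therefore meets the sum of any $s$ consecutive components of $M$. So there are at most $sd$ nonzero eigenvalues. All Jordan blocks have size at most $d$, and the claim follows.

\smallskip
\noindent\textbf{Claim 3.} \textit{Some completed string contains $w\neq0$ with $aw=\mu w$, $bw=\nu w$ and $(\mu,\nu)\neq(0,0)$.}

If $abu=\nu u$ for a homogeneous $u\neq0$ and some $\nu\neq0$, take
\[
w=\sum_{j\geq0}a^ju+\sum_{j>0}\nu^{-j}b^ju .
\]
Then $aw=w$ and $bw=\nu w$. By Claim 2 we may therefore assume that $ab$ is nilpotent on each string.

We show that then $V=aV+bV$. If not, let $f\ne0$ be a homogeneous functional that vanishes on $aV+bV$. By (P3),
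\[
f\circ x_n\circ ab=\kappa_{x,s}\kappa_{x,-s}\,f\circ x_n ,
\]
so $f\circ x_n=0$ for all currents $x$ and all $n$. By (P1), $\ker f$ is a graded submodule. This forces $\dim V=1$, which we excluded.

Let $M\neq0$ be a string, with $(ab)^N=0$ on $M$. From $M=aM+bM$ we get $M=a^NM+b^NM$. By symmetry we may assume that $a^NM\ne0$. We have $a^{2N}M=a^NM$, so $a$ maps $a^NM$ onto itself. Let $M'$ be the last nonzero space among the $b^ja^NM$, $j\ge0$. Then $aM'=M'$ and $bM'=0$. Choose homogeneous $u_j\in M'$, $j\in\Z$, with $u_0\ne0$ and $au_j=u_{j+1}$. The vector $w=\sum_ju_j$ satisfies $aw=w$ and $bw=0$.

\smallskip
Call a vector $u$ \emph{recurrent} if, for each current $x$, the linear map $\kk[t^{\pm1}]\to\widehat V$, $t^n\mapsto x_nu$, vanishes on a nonzero ideal. The recurrent vectors form a subspace. If $u$ is recurrent, the vectors $x_nu$ span a finite-dimensional space.

\smallskip
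\noindent\textbf{Claim 4.} \textit{The vector $w$ is recurrent. If $u$ is recurrent, then so is $y_nu$ for every current $y$ and every $n$.}

The map $t^n\mapsto x_nw$ takes values in one completed string $\widehat N$. By (P3) it intertwines multiplication by $\mu+\kappa_{x,s}t^s$ with $a$, and multiplication by $\nu+\kappa_{x,-s}t^{-s}$ with $b$. By Claim 2 it vanishes on the ideal generated by
\[
P_N\bigl((\mu+\kappa_{x,s}t^s)(\nu+\kappa_{x,-s}t^{-s})\bigr).
\]
This element is nonzero, because $(\mu,\nu)\ne(0,0)$ makes the argument of $P_N$ nonconstant.

Now let $u$ be recurrent, and let $R(t)\neq0$ generate an ideal that works for all currents. By (P2), the map $t_1^mt_2^n\mapsto x_my_nu$ vanishes on the ideal generated by $R(t_2)$ and $f(t_1,t_2)R(t_1)$. These two elements have finitely many common zeros in $(\kk^\times)^2$. So the ideal has finite codimension, and it contains a nonzero polynomial in $t_1$ alone. This proves the claim.

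\smallskip
By Claim 4 and induction on $j$, the vectors $x^1_{n_1}\cdots x^j_{n_j}w$ span a finite-dimensional space for each $j$. By (P1), so do the vectors $yw$, where $y$ runs over all root vectors in case (M) and over the real ones in case (Q).

In case (Q), Claim 1 shows that the imaginary root vectors preserve the space $F$ of all $(\mu,\nu)$-eigenvectors of $(a,b)$ in the completed string of $w$. This space is finite-dimensional. Indeed, suppose for instance that $\mu\ne0$. A vector of $F$ that vanishes in one degree then vanishes in all higher degrees. Hence each finite-dimensional subspace of $F$ projects injectively to one component of the string, and these components have bounded dimension.

Lemma~\ref{lem:finite} now applies to $\pi(w)$. So $\widehat V=(V^\vee)^*$ has a nonzero finite-dimensional submodule, which means that $V^\vee$ is a loop module. By Proposition~\ref{prop:loop}(2), so is $V$.
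\end{proof}

\section{Classification and affine Kac--Moody algebras}\label{sec:classification}

\subsection{The classification}
Let $E$ be a finite-dimensional simple module over $U$ or over some $A_\varphi$. Let $\Omega(E)$ be the set of degrees of the elements of $\cZ$ that act on $E$ by a nonzero scalar. In the case of $A_\varphi$, only elements of $\varphi$-degree $0$ are considered.

\begin{definition}
The module $E$ is \emph{balanced} if the convex cone spanned by $\Omega(E)$ in $(\Gamma/\Z\delta)\otimes\R$ is a linear subspace.
\end{definition}

In particular, $E$ is balanced if $\cZ$ acts on it by zero.

\begin{proposition}\label{prop:balanced}
The loop module $V(E)$ exists if and only if $E$ is balanced.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:loop}. It suffices to consider those $\theta$ with $\theta(\delta)=0$. For $A_\varphi$ this is because we may add a multiple of $\varphi$ to $\theta$. For $U$, either all currents act by zero and $D(E)=\{0\}$, or (P3) gives a current $x$ with $x_nE\ne0$ for all $n$. In the second case any $\theta$ bounded below on $D(E)$ vanishes on $\delta$.

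So let $\theta(\delta)=0$. We claim that $\theta$ is bounded below on $D(E)$ if and only if $\theta\geq0$ on $\Omega(E)$. The proposition follows by applying this to $\theta$ and $-\theta$. Necessity is clear, since $D(E)$ contains all positive multiples of elements of $\Omega(E)$.

For sufficiency, let $e$ run over a basis of $E$ consisting of eigenvectors of $U^0$. Consider $w=e\otimes1$ in the $U$-module $E\otimes\kk[\Gamma/\Z\delta]$, respectively in $M_\varphi(L(E))$. Then $Uw$, respectively $A_\varphi w$, is spanned by standard monomials in finitely many root vectors. In the first case this holds because $\cB w$ spans a finite-dimensional space. In the second, no root vector of positive $\varphi$-degree is standard, so a standard monomial of $\varphi$-degree $0$ involves only root vectors of $\varphi$-degree $0$.

Let $y$ be one of these finitely many root vectors, with $\theta(\deg y)<0$. In case (Q) it is real. Either $y$ is odd, or $\xi(y)$ kills $E$, because $\theta\ge0$ on $\Omega(E)$. By Lemma~\ref{lem:standard} its exponent is bounded. Hence $\theta$ is bounded below on the support of $Uw$, respectively $A_\varphi w$, and therefore on $D(E)$.
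\end{proof}

For each subspace $S\subset\Gamma\otimes\Q$ with $\delta\notin S$, fix a homomorphism $\varphi_S:\Gamma\to\Z$ that vanishes on $S$ and satisfies $\varphi_S(\delta)>0$. Let $S(E)$ be the $\Q$-span of $\Omega(E)$.

\begin{theorem}\label{thm:classification}
Up to shift, the simple Harish-Chandra $U$-modules are exactly the following:
\begin{enumerate}[\upshape(a)]
\item $V(E)$, where $E$ is a balanced $U$-module;
\item $L_{\pm\varphi_S}(V(E))$, where $E$ is a balanced $A_{\pm\varphi_S}$-module with $S(E)=S$.
\end{enumerate}
Two modules of dimension greater than $1$ in this list are isomorphic up to shift if and only if they are of the same kind, they have the same $S$ and the same sign in case \textup{(b)}, and the modules $E$ lie in the same $T$-orbit.
\end{theorem}

\begin{proof}
The listed modules are simple Harish-Chandra modules by Propositions~\ref{prop:induced} and~\ref{prop:balanced}. We first note that
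\begin{equation}\label{eq:S}
\Q\Lambda(V)=S(E)\qquad\text{if }V=L_\varphi(V(E)).
\end{equation}
Indeed, an element of $\cZ$ of nonzero $\varphi$-degree cannot act bijectively on $V$. An element of $\varphi$-degree $0$ is nonzero on $V$ exactly when it is nonzero on the top component $V(E)$, that is, on $E$.

Let $V$ be any simple Harish-Chandra module, and put $S=\Q\Lambda(V)$. If $\delta\in S$, the multiplicities are periodic along each string. If $V$ has neither positive nor negative vectors, they are bounded along each string by Lemma~\ref{lem:dichotomy}. In both cases $V$ is of kind (a), by Theorem~\ref{thm:bounded} and Proposition~\ref{prop:balanced}. In the remaining case $V$ is of kind (b), by Theorem~\ref{thm:parabolic}, Proposition~\ref{prop:balanced} and \eqref{eq:S}.

For a module of kind (b), the subspace $S$ is determined by \eqref{eq:S}. Suppose that $V$ is of kind (b) for both signs, or that it is of both kinds. Then $\varphi_S$ is bounded on $\Supp V$. In the second case this follows from Proposition~\ref{prop:loop}(1), since $\varphi_S$ must vanish on $P$. Hence $x_n$ acts by zero for $n\gg0$, and by (P3) for all $n$. So $\dim V=1$. The rest of the isomorphism criterion follows from Propositions~\ref{prop:loop}(3) and~\ref{prop:induced}.
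\end{proof}

This proves Theorem~\ref{thm:A}(i). Part (ii) follows from Theorem~\ref{thm:bounded} and the inequality $\dim V(E)_\gamma\le\dim E$.

\subsection{Consequences for affine Kac--Moody algebras}
The first consequence is an analogue of the theorem of Futorny and Tsylke \cite{FT01}.

\begin{corollary}\label{cor:level}
Let $V$ be a simple Harish-Chandra module. Assume that $(h,h)\ne0$ and $c\neq0$ on $V$ in case \textup{(M)}, and that $C^2\ne1$ on $V$ in case \textup{(Q)}. Then $V$ is of kind \textup{(b)}, and its multiplicities are unbounded.
\end{corollary}

\begin{proof}
We must exclude loop modules. In case (Q) this is Claim 1 in the proof of Theorem~\ref{thm:bounded}. In case (M), a finite-dimensional module is killed by a nonzero linear combination of the $h_n$ with $n>0$ and $p\nmid n$. The bracket of this combination with a suitable $h_{-n}$ is a nonzero multiple of $c$, so $c$ acts by zero.
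\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $V$ be a simple restricted Harish-Chandra module, so that $\Lambda(V)=0$. If $V$ has a positive or a negative vector, apply Theorem~\ref{thm:parabolic} with $\pm\varphi$ the height function. Then $A_\varphi$ is the enveloping algebra of the Cartan subalgebra, and $V$ is a highest or lowest weight module.

Otherwise $V$ is a shift of some $V(E)$, and $c$ acts by zero by Corollary~\ref{cor:level}. Since $\g$ is simple and $\kk$ is algebraically closed, the kernel of the action of $\g\otimes\kk[t^{\pm1}]$ on $E$ is $\g\otimes J$ for a nonzero ideal $J$.

As $E$ is restricted, the elements $x\otimes f$ with $f\in\sqrt J$ act nilpotently. They form a set closed under brackets. By the Engel--Jacobson theorem, the ideal $\g\otimes\sqrt J$ kills a nonzero vector, and hence all of $E$. So $E$ is a simple restricted module over $\g\otimes(\kk[t^{\pm1}]/\sqrt J)\cong\g^{\oplus m}$. Such a module is a tensor product of $m$ simple restricted $\g$-modules.
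\end{proof}

We close with two examples in which $\cZ$ acts nontrivially.

\begin{example}
(1) Let $\g=\mathfrak{sl}_2$, with root vectors $e,f$. Let $E$ be the evaluation at $t=1$ of a simple $\g$-module with $p$-character $\chi$. Then $E$ is balanced exactly when $\chi(e)$ and $\chi(f)$ are both zero or both nonzero. If just one of them vanishes, $L(E)$ has no simple graded submodule.

(2) Let $\g$ be as in Theorem~\ref{thm:B}, and let $E$ be a simple module over $\g\otimes\kk[t]/(t-1)^2$ with generic $p$-character. Then $\Omega(E)$ contains $p\alpha$ for every root $\alpha$ of $\g$, so $E$ is balanced. The ideal $\g\otimes(t-1)$ acts nontrivially on $E$, so no twist $E^\tau$ is a tensor product of evaluation modules. By Proposition~\ref{prop:loop}(3), the bounded module $V(E)$ is not the loop module of such a tensor product. In characteristic zero, by contrast, the simple bounded weight modules over a loop algebra are evaluation modules \cite{BLL15}.
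\end{example}

\end{document}
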